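\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\WW}{\mathbb W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\hr}{\widehat\rho}
\newcommand{\hP}{\widehat P}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\title[Demazure flags in higher rank]{Demazure flags in higher rank,\\ partial theta functions and modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

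\begin{document}

\begin{abstract}
We study Demazure flags of arbitrary level for the current algebra of a simple Lie algebra of type $A$, $D$ or $E$. We prove that the generating series of the graded multiplicities of $D(m,\mu)$ in the global Weyl modules is, up to a power of $q$, a modular function whenever $(\mu,\theta)<m$. For arbitrary $\mu$ these series lie in the span of finitely many such functions, with coefficients rational in $q$. The proof uses an analogue for local Weyl modules of Schur's finite pentagonal number theorem, and a formula which reduces all graded multiplicities to level-restricted ones. The same formula shows that the generating series for any two consecutive levels is, up to a Laurent polynomial, a finite combination of partial theta functions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$. This paper concerns those Demazure modules of the affine Lie algebra $\widehat\g$ which are stable under the current algebra $\g[t]$. Up to a shift of grading there is one such module $D(\ell,\lambda)$ for each level $\ell\ge1$ and each dominant weight $\lambda$. By work of Joseph \cite{J} and Naoi \cite{N}, if $m\ge\ell$ then $D(\ell,\lambda)$ has a filtration, called a Demazure flag, whose quotients are grade shifts of the modules $D(m,\mu)$. Counting the quotients with their grades gives polynomials $[D(\ell,\lambda):D(m,\mu)]_q$.

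For $\mathfrak{sl}_2$, Biswal, Chari, Schneider and Viswanath \cite{BCSV}, building on \cite{CSSW}, found classical $q$-series among the generating series of these polynomials. Partial theta functions appear for $(\ell,m)=(1,2),(2,3)$. For $(\ell,m)=(1,3)$ the specialized series are spanned by $1$ and finitely many series formed from Ramanujan's fifth order mock theta functions. Their paper leaves open what happens at higher levels and in higher rank.

There has since been progress on the multiplicities themselves. For $\mathfrak{sl}_2$ there is a lattice path formula \cite{BK}, and the case $q=1$ is studied further in \cite{B,BOZ}. For $\mathfrak{sl}_{n+1}$ and $(\ell,m)=(1,2)$ there is a product formula \cite{BCSW}. Kato \cite{Ka} proved a reciprocity law at all levels. When $(\mu,\theta)<m$, where $\theta$ is the highest root, he identified the multiplicities with level-restricted Kostka polynomials. The scarcity of formulae beyond these cases is discussed in \cite{EM}.

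Here we treat all simply laced $\g$, all levels and all weights. Our main result is that the generating series become modular once the local Weyl modules $D(1,\lambda)$ are replaced by the global Weyl modules. If $(\mu,\theta)<m$, the series is a power of $q$ times a modular function, and we give a formula for it. For each $m$, finitely many modular functions suffice to express the series for every $\mu$. We also show that the partial theta functions of \cite{BCSV} persist for every pair of consecutive levels, in every rank.

There are two ingredients. The first expresses every graded multiplicity through level-restricted ones. We obtain it from the affine Grothendieck polynomials of Kashiwara and Shimozono \cite{KS}, who used them to compute characters on Schubert varieties of finite codimension. The second is an identity for characters of local Weyl modules, which for $\mathfrak{sl}_2$ is Schur's finite form of the pentagonal number theorem. We prove it by computing the trace of an involution in two ways, in the manner of the Frobenius--Schur indicator. This relies on results of Cherednik \cite{Ch}, Cherednik--Feigin \cite{CF} and Kato--Loktev \cite{KL}.

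Section 1 defines the generating series and states the main results. Section 2 collects the tools and states the pentagonal identity. Section 3 deals with partial theta functions and Section 4 with modular functions. The two ingredients are proved in Sections 5 and 6, which do not depend on Sections 3 and 4.

\section{The main results}

\subsection{}
Write $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$. Let $r$ be the rank, $h$ the Coxeter number, $R$ the set of roots, and $W$ the Weyl group, with longest element $w_0$. Let $\alpha_i$ be the simple roots, $\omega_i$ the fundamental weights and $\rho=\sum\omega_i$. Let $Q$, $P$ and $P^+$ be the root lattice, the weight lattice and the set of dominant weights. The invariant form is normalized by $(\alpha_i,\alpha_i)=2$. Set
\[
\lambda^*=-w_0\lambda,\qquad P_k^+=\{\nu\in P^+:(\nu,\theta)\le k\},\qquad (q)_\lambda=\prod_{i=1}^r\ \prod_{j=1}^{(\lambda,\alpha_i)}(1-q^j).
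\]
Let $\cR\subset\Z((q))$ be the ring generated by $q^{\pm1}$ and the $(1-q^n)^{-1}$, $n\ge1$. If $f=\sum_{\xi\in P}f_\xi(q)e^\xi$, put $f^*=\sum f_\xi(q)e^{-\xi}$.

For $x=(x_1,\dots,x_r)$ and $\gamma\in Q$ put $x^\gamma=\prod x_i^{(\gamma,\omega_i)}$. For $\zeta\in P$ let $q^\zeta$ be the tuple with $(q^\zeta)^\gamma=q^{(\zeta,\gamma)}$.

\subsection{Demazure flags and generating series}\label{series}
The module $D(\ell,\lambda)$ is the Demazure submodule of a level $\ell$ integrable highest weight module generated by an extremal vector of $\mathfrak h$-weight $w_0\lambda$. We grade it so that $t$ has degree one and the lowest piece, the irreducible $\g$-module $V(\lambda)$, has degree zero. Let $d_{\ell,\lambda}$ be its graded character, and put $d_\lambda=d_{1,\lambda}$. We write $\tau_p^*$ for the shift of grading by $p$.

For fixed $m$ the $d_{m,\mu}$ are a basis of $\cR[P]^W$ over $\cR$. Let $[f:D(m,\mu)]_q$ be the coefficient of $d_{m,\mu}$ in $f$. If $f$ is the character of a module $V$ with a level $m$ Demazure flag, this is the graded multiplicity $[V:D(m,\mu)]_q$.

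The module $D(1,\lambda)$ is the local Weyl module. The global Weyl module $\WW(\lambda)$ is free over its endomorphism ring, which is a polynomial ring with Hilbert series $1/(q)_\lambda$, and its fibre at the origin is $D(1,\lambda)$; see \cite{FL} and \cite[\S1.3]{KL}. Hence it is filtered by level $m$ Demazure modules, with
\[
[\WW(\lambda):D(m,\mu)]_q=\frac{[D(1,\lambda):D(m,\mu)]_q}{(q)_\lambda}.
\]
We study the two series
\[
A_\mu^{\ell\to m}(x,q)=\sum_{\lambda\in P^+}[D(\ell,\lambda):D(m,\mu)]_q\,x^{\lambda-\mu},\qquad
\A_\mu^{m}(x,q)=\sum_{\lambda\in P^+}[\WW(\lambda):D(m,\mu)]_q\,x^{\lambda-\mu}.
\]
For $\mathfrak{sl}_2$ the first is the series of \cite{BCSV}.

\subsection{Reduction to level-restricted multiplicities}\label{reduction}
For $k\ge0$, $\nu\in P_k^+$ and $f\in\cR[P]^W$, define the finite sum
\[
K_{k,\nu}(f)=\sum_{w\in W}\ \sum_{\zeta\in w(\nu+\rho)+(k+h)Q}\sgn(w)\,q^{\frac{|\zeta|^2-|\nu+\rho|^2}{2(k+h)}}\,f_{\zeta-\rho}.
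\]
For $f=d_\lambda$ this is the alternating formula for a level-restricted Kostka polynomial.

\begin{thm}
Let $m\ge1$ and $\mu\in P^+$.
\begin{enumerate}
\item[(i)] If $(\mu,\theta)<m$, then $[f:D(m,\mu)]_q=K_{m-1,\mu}(f)$ for all $f\in\cR[P]^W$.
\item[(ii)] In general there are $g_{k,\nu}\in\cR[P]^W$, depending on $m$ and $\mu$, such that for all $f\in\cR[P]^W$
\[
[f:D(m,\mu)]_q=\sum_{k=\max(0,m-h)}^{m-1}\ \sum_{\nu\in P_k^+}K_{k,\nu}(g_{k,\nu}f).
\]
\end{enumerate}
\end{thm}

Part (i) is due to Kato \cite{Ka}; we include a short proof. Here are two instances of (ii), which can be checked against \cite{CSSW,BCSW}. For $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ respectively,
\[
[f:D(2,\theta)]_q=\frac{K_{1,\omega_1}(d_{\omega_1}f)-K_{1,0}(f)}{1-q},\qquad
[f:D(2,\theta)]_q=\frac{K_{1,0}(f)-K_{0,0}(f)}{q}.
\]

\subsection{The functions $A^{\ell\to\ell+1}_\mu(x,q)$ and partial theta functions}\label{partial}
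Let $\kappa=|P/Q|$, so that $\kappa P^+\subset Q$, and define the partial theta function of $\g$ by
\[
\Theta(q,y)=\sum_{\gamma\in\kappa P^+}q^{|\gamma|^2/2}y^\gamma .
\]
For $\mathfrak{sl}_2$ it is $\sum_{k\ge0}q^{k^2}y^k$.

\begin{thm}
Let $\ell\ge1$ and $\mu\in P^+$. There are a finite set $\Xi\subset P^+$ and elements $c_\xi(\lambda)\in\cR$, for $\xi\in\Xi$ and $\lambda\in P^+$, with the following properties.
\begin{enumerate}
\item[(i)] If $\lambda\in P^+$, $\beta\in P^+\cap Q$, and $\lambda+\ell\beta$ lies outside a fixed finite set, then
\[
[D(\ell,\lambda+\ell\beta):D(\ell+1,\mu)]_q=\sum_{\xi\in\Xi}c_\xi(\lambda)\,q^{\ell|\beta|^2/2+(\lambda-\xi,\beta)}.
\]
\item[(ii)] The series $A_\mu^{\ell\to\ell+1}(x,q)$ differs by a Laurent polynomial in $x$ from
\[
\sum_{\lambda}\sum_{\xi\in\Xi}c_\xi(\lambda)\,x^{\lambda-\mu}\,\Theta(q^\ell,x^\ell q^{\lambda-\xi}),
\]
where $\lambda$ runs over the elements of $\mu+Q$ with $0\le(\lambda,\alpha_i)<\kappa\ell$ for all $i$.
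\end{enumerate}
\end{thm}

Explicit formulae of this shape are given in \cite{BCSV} for $\mathfrak{sl}_2$ and $\ell\le2$. For $\mathfrak{sl}_{n+1}$ and $\ell=1$ they follow from \cite{BCSW}.

\subsection{The functions $\A^m_\mu(x,q)$ and modular functions}\label{modular}
By a \emph{modular function} we mean a holomorphic function on the upper half plane which is invariant under a congruence subgroup and meromorphic at the cusps. We identify it with its $q$-expansion. A \emph{modular series} is a rational power of $q$ times a modular function. The following is our main result.

\begin{thm}
Let $\g$ be of type $A$, $D$ or $E$ and let $m\ge2$.
\begin{enumerate}
\item[(i)] If $(\mu,\theta)<m$, then $q^C\A^m_\mu(1,q)$ is a modular function, where
\[
C=\frac{|\mu+\rho|^2}{2(m-1+h)}-\frac{|\rho|^2}{2h}+\frac{|\rho|^2}{4(h+1)}-\frac{|\rho|^2}{4(2m-1+h)}.
\]
\item[(ii)] There is a finite set of modular series, depending only on $\g$ and $m$, whose $\cR$-span contains $\A^m_\mu(q^{-\beta},q)$ for every $\mu\in P^+$ and every $\beta\in P^+\cap Q$.
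\end{enumerate}
\end{thm}

The functions in the theorem are finite sums of products of a string function and a positive definite theta series; see \eqref{explicit} and \eqref{thetaform}.

For example, for $\mathfrak{sl}_2$ it is shown in \cite{BCSV} that $A^{1\to3}_{\omega_1}(x,q)=\sum_k x^kq^{k(k+1)/2}(-q;q)_k$. At $x=1$ this is the mock theta function $\psi_1$. Its counterpart is
\[
\A^3_{\omega_1}(1,q)=\sum_{k\ge0}\frac{q^{k(k+1)/2}(-q;q)_k}{(q;q)_{2k+1}},\qquad C=\frac{25}{168},
\]
a series from Slater's list \cite{Sl}. For $\mathfrak{sl}_3$ one finds
\[
\A^2_0(1,q)=\frac1{(q;q)_\infty}\sum_{n\in\Z}q^{3n^2},\qquad \A^2_\theta(1,q)=q^{-1}\bigl(\A_0^2(1,q)-1\bigr).
\]
When $m=2$, the series in (i) are partial Nahm sums for the inverse Cartan matrix. For earlier work on such sums see \cite{SW,WW}.

\subsection{Some comments}
The proof explains where the modularity comes from. For $(\mu,\theta)<m$, the series $\A^m_\mu(1,q^2)$ is the graded trace of an involution on the multiplicity space of the level $2m-1$ vacuum module in a tensor product of modules of levels $m-1$, $m-1$ and $1$.

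The factor $1/(q)_\lambda$ is essential to our method. We prove nothing about the modular or mock modular behaviour of $A^{\ell\to m}_\mu(1,q)$ for $m\ge\ell+2$. We also do not treat $\A^m_\mu(q^{-\beta},q)$ for other $\beta$, or Lie algebras which are not simply laced.

\section{Demazure operators and a pentagonal number theorem}

\subsection{}\label{constant}
For $\nu\in P_k^+$ let $L_k(\nu)=\bigoplus_{j\ge0}L_k(\nu)[j]$ be the integrable highest weight module of level $k$ with $L_k(\nu)[0]=V(\nu)$. Here $\g\otimes t^n$ lowers the degree by $n$. Let $\chi_{k,\nu}$ be its graded character. For $f\in\Z[P]^W((q))$, let $\langle f\rangle$ be the coefficient of $e^0$ in
\[
f\cdot\prod_{\alpha>0}(1-e^{-\alpha})\prod_{j\ge1}\Bigl((1-q^j)^r\prod_{\alpha\in R}(1-q^je^\alpha)\Bigr).
\]
Then $\langle f^*\rangle=\langle f\rangle$, and the Weyl--Kac formula gives
\begin{equation}\label{WK}
K_{k,\nu}(f)=\langle\chi_{k,\nu}^*f\rangle,\qquad \langle\chi_{k,\nu}\rangle=\delta_{\nu,0}.
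\end{equation}

The character $d_\lambda$ is the Macdonald polynomial at $t=0$ \cite{Ion}, and $d_\lambda^*=d_{\lambda^*}$. We use the norm formula and Cherednik's formula \cite{Ch} in this specialization; see \cite{CF}. For $\lambda,\lambda'\in P^+$ and $\nu\in P_1^+$ with $\lambda-\lambda'\in\nu+Q$, they read
\begin{equation}\label{cher}
\langle d_\lambda d_{\lambda'}^*\rangle=\delta_{\lambda,\lambda'}(q)_\lambda,\qquad
K_{1,\nu}(d_\lambda d_{\lambda'}^*)=q^{(|\lambda-\lambda'|^2-|\nu|^2)/2}.
\end{equation}

\subsection{}\label{demop}
Let $\hP=P\oplus\Z\Lambda_0\oplus\Z\delta$ be the affine weight lattice. The level of a weight is its coefficient of $\Lambda_0$. Put $\alpha_0=\delta-\theta$ and $\hr=\rho+h\Lambda_0$. Let $\hW=W\ltimes Q$ be the affine Weyl group, with simple reflections $s_0,\dots,s_r$ and translations $t_\beta$. We identify $q$ with $e^\delta$ and write $\cR[\hP]$ for $\cR[P][e^{\pm\Lambda_0}]$. The Demazure operators
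\[
\cD_if=\frac{f-e^{-\alpha_i}s_if}{1-e^{-\alpha_i}},\qquad 0\le i\le r,
\]
are idempotent and satisfy the braid relations. So $\cD_u$ is defined for $u\in\hW$, and any product of the $\cD_i$ is some $\cD_u$.

Given $\ell\ge1$ and $\lambda\in P^+$, there is a unique $\Lambda=\nu+\ell\Lambda_0$ with $\nu\in P_\ell^+$ such that $u\Lambda\equiv w_0\lambda+\ell\Lambda_0$ modulo $\Z\delta$ for some $u\in\hW$. For any such $u$ the Demazure character formula \cite{Ku} says
\begin{equation}\label{dem}
e^{\ell\Lambda_0}d_{\ell,\lambda}=q^{(|\lambda|^2-|\nu|^2)/2\ell}\,\cD_u(e^\Lambda).
\end{equation}
The exponent of $q$ is an integer. The stabilizer $\hW_\Lambda$ is finite. Taking $u$ longest in $u\hW_\Lambda$, we call $(\Lambda,u)$ the \emph{datum} of $D(\ell,\lambda)$. The datum determines $\lambda$. Since $w_0\lambda$ is antidominant, $u$ is also longest in $Wu$.

\subsection{}\label{functional}
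Let $\ct:\cR[\hP]\to\cR$ be the $\cR$-linear map which extracts the coefficient of $e^0$. It is $\hW$-invariant. For $\Gamma\in\hP$ of level greater than $-h$, put
\[
K_\Gamma(f)=\sum_{y\in\hW}\sgn(y)\,\ct\bigl(e^{-\Gamma-\hr}\,y(e^{\hr}f)\bigr),\qquad f\in\cR[\hP].
\]
The sum is finite, because $\Gamma+\hr$ has positive level.

\begin{lem}
\begin{enumerate}
\item[(i)] $K_\Gamma(f\,\cD_ug)=K_\Gamma(g\,\cD_{u^{-1}}f)$ for all $f,g\in\cR[\hP]$ and $u\in\hW$.
\item[(ii)] If $\nu\in P_k^+$ and $f\in\cR[P]^W$, then $K_{\nu+k\Lambda_0}(e^{k\Lambda_0}f)=K_{k,\nu}(f)$.
\item[(iii)] If $\Gamma$ has level $k$, then either $K_\Gamma=0$, or $k\ge0$ and $K_\Gamma=\pm q^aK_{\nu+k\Lambda_0}$ for some $a\in\Z$ and $\nu\in P_k^+$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $e^{\hr}(\cD_if-f)$ is $s_i$-invariant, so $K_\Gamma(\cD_if)=K_\Gamma(f)$. Since $\cD_i(f\,\cD_ig)=\cD_if\cdot\cD_ig$ is symmetric in $f$ and $g$, part (i) follows. Next, $K_\Gamma(f)=\sum_y\sgn(y)\ct(e^{\hr-y(\Gamma+\hr)}f)$. Writing out $y(\Gamma+\hr)$ gives (ii). Moving $\Gamma+\hr$ into the dominant chamber gives (iii).
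\end{proof}

\subsection{}\label{Y}
For $\beta\in P^+\cap Q$ put $Y_\beta=\cD_{w_0}\cD_{t_\beta}\cD_{w_0}$. The operator $\cD_{w_0}\cD_u\cD_{w_0}$ depends only on the double coset $WuW$. The next lemma is known in various forms \cite{FL,CSVW,CF}. We prove it in our conventions.

\begin{lem}
Let $\beta\in P^+\cap Q$ and $\lambda\in P^+$.
\begin{enumerate}
\item[(i)] $Y_\beta(e^{\ell\Lambda_0}d_{\ell,\lambda})=q^{-\ell|\beta|^2/2-(\lambda,\beta)}\,e^{\ell\Lambda_0}d_{\ell,\lambda+\ell\beta}$.
\item[(ii)] $K_\Gamma(f\,Y_\beta g)=K_\Gamma(g\,Y_{\beta^*}f)$.
\item[(iii)] $Y_\beta d_\lambda=q^{-(\lambda,\beta)}d_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\Lambda,u)$ be the datum of $D(\ell,\lambda)$. The alcove of $u$ lies in the antidominant chamber, so lengths add in the product $t_{w_0\beta}u$. Now (i) follows from \eqref{dem}. Part (ii) follows from Lemma \ref{functional}(i), since $t_{-\beta}\in Wt_{\beta^*}W$.

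Each $\cD_i$ preserves the $\cR$-span of the $e^\xi$ with $\xi$ a weight of $V(\lambda)$. So $Y_\beta d_\lambda$ is a combination of the $d_{\lambda'}$ with $\lambda'\le\lambda$ in the dominance order. If $\lambda'<\lambda$, then (ii) with $\Gamma=0$ and \eqref{cher} give
\[
\langle d_{\lambda'}^*\,Y_\beta d_\lambda\rangle=\langle d_\lambda\,Y_{\beta^*}d_{\lambda'}^*\rangle=0 .
\]
Hence $Y_\beta d_\lambda=c\,d_\lambda$ for some $c\in\cR$. Take $\nu\in P_1^+\cap(\lambda+Q)$. By (ii) and (i),
\[
c\,K_{1,\nu}(d_\lambda)=K_{\nu+\Lambda_0}(d_\lambda\,Y_{\beta^*}e^{\Lambda_0})=q^{-|\beta|^2/2}K_{1,\nu}(d_\lambda d_\beta^*),
\]
and \eqref{cher} gives $c=q^{-(\lambda,\beta)}$.
\end{proof}

\subsection{}\label{pent}
Let $\pi$ be the diagram automorphism $\xi\mapsto\xi^*$, which may be trivial. Let $Q^\pi\subset Q$ be its fixed lattice and $W^\pi\subset W$ its centralizer. For $w\in W^\pi$ let $\sgn^\pi(w)$ be the determinant of $w$ on the fixed space of $\pi$. For $\xi\in P$ set
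\[
\varepsilon(\xi)=
\begin{cases}
(-1)^{2(\xi,\rho)}\sgn^\pi(w)&\text{if }\rho+\xi+\xi^*\in w\rho+(h+1)Q^\pi,\ w\in W^\pi,\\
0&\text{if there is no such }w,
\end{cases}
\]
and
\[
\Phi(e^\xi)=\varepsilon(\xi)\,q^{\frac{|\rho+\xi+\xi^*|^2-|\rho|^2}{4(h+1)}}.
\]
The weight $\rho$ is interior to the fundamental alcove of $W\ltimes(h+1)Q$. So $w$ is unique, and the exponent lies in $\frac12\Z_{\ge0}$ whenever $\varepsilon(\xi)\ne0$. Thus $\Phi$ extends to a continuous $\Z((q))$-linear map $\Z[P]((q))\to\Z((q^{1/2}))$. Note that $\varepsilon(\xi)$ depends only on $\xi$ modulo $(h+1)Q$.

The following result is proved in Section \ref{secpent}.

\begin{thm}
For every $\lambda\in P^+$ we have $\Phi(d_\lambda)=1$.
\end{thm}

For $\mathfrak{sl}_2$ and $\lambda=n\omega_1$ this is Schur's identity \cite{Sch},
\[
\sum_{j\in\Z}(-1)^jq^{j(3j+1)/2}\genfrac[]{0pt}{}{n}{\lfloor(n-3j)/2\rfloor}_q=1 .
\]

\section{The functions $A_\mu^{\ell\to\ell+1}(x,q)$}

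In this section we deduce Theorem \ref{partial} from Theorem \ref{reduction}.

\subsection{}\label{nil}
We need a vanishing result at small negative levels.

\begin{lem}
Let $\Gamma\in\hP$ have level $-j$ with $0<j<h$. Then $\cD_u(e^\Gamma)=0$ for all but finitely many $u\in\hW$.
\end{lem}

\begin{proof}
For $\Gamma$ of level $-j$ put $\|\Gamma\|=|\Gamma+\frac jh\hr|^2$. The weight $\Gamma+\frac jh\hr$ has level zero, so $\|\Gamma\|$ takes only finitely many values below any bound. Let $n=(\Gamma,\alpha_i)$. Then
\[
\cD_ie^\Gamma=\sum_{p=0}^ne^{\Gamma-p\alpha_i}\ \ (n\ge0),\qquad
\cD_ie^\Gamma=-\sum_{p=n+1}^{-1}e^{\Gamma-p\alpha_i}\ \ (n<0).
\]
The difference $\|\Gamma-p\alpha_i\|-\|\Gamma\|=2p(p-n-j/h)$ is negative for every term with $p\ne0$. A weight of negative level has $(\Gamma,\alpha_i)<0$ for some $i$. Hence a product of Demazure operators in which every index occurs sends $e^\Gamma$ to a combination of $e^{\Gamma'}$ with $\|\Gamma'\|<\|\Gamma\|$.

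The proper standard parabolic subgroups of $\hW$ are finite. So a long enough reduced word can be cut into any prescribed number of blocks in which every index occurs. The lemma follows.
\end{proof}

\subsection{}
\emph{Proof of Theorem \ref{partial}.}
Apply Theorem \ref{reduction}(ii) with $m=\ell+1$. Consider first a term with $k<\ell$. If $(\Lambda,u)$ is the datum of $D(\ell,\lambda)$, then by \eqref{dem} and Lemma \ref{functional}, $K_{k,\nu}(g_{k,\nu}d_{\ell,\lambda})$ is a power of $q$ times
\[
K_{\nu+k\Lambda_0}\bigl(e^\Lambda\,\cD_{u^{-1}}(e^{(k-\ell)\Lambda_0}g_{k,\nu})\bigr).
\]
We have $-h<k-\ell<0$. By Lemma \ref{nil}, this vanishes for all but finitely many $\lambda$.

For $k=\ell$, write $g_{\ell,\nu}=\sum_{\xi\in\Xi}a_{\nu,\xi}d_\xi^*$ with $\Xi$ finite and $a_{\nu,\xi}\in\cR$. The three parts of Lemma \ref{Y}, used in order, give
\[
K_{\ell,\nu}(d_\xi^*\,d_{\ell,\lambda+\ell\beta})=q^{\ell|\beta|^2/2+(\lambda-\xi,\beta)}\,K_{\ell,\nu}(d_\xi^*\,d_{\ell,\lambda}).
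\]
So (i) holds with $c_\xi(\lambda)=\sum_\nu a_{\nu,\xi}K_{\ell,\nu}(d_\xi^*d_{\ell,\lambda})$.

Every dominant weight in $\mu+Q$ is uniquely of the form $\lambda+\ell\beta$ with $\lambda$ as in (ii) and $\beta\in\kappa P^+$. Summing (i) over these pairs gives (ii). \qed

\section{The functions $\A_\mu^m(x,q)$ and modular functions}

In this section we deduce Theorem \ref{modular} from Theorems \ref{reduction} and \ref{pent}.

\subsection{}\label{sum}
The pentagonal identity evaluates sums over the global Weyl modules.

\begin{lem}
For $g\in\cR[P]^W$ and $\nu\in P_k^+$ we have
\[
\sum_{\lambda\in P^+}\frac{K_{k,\nu}(g\,d_\lambda)}{(q)_\lambda}=\Phi(g^*\chi_{k,\nu}),
\]
and the sum converges $q$-adically.
\end{lem}

\begin{proof}
Since $d_\lambda\equiv\ch V(\lambda)$ modulo $q$, there is a $q$-adically convergent expansion $g^*\chi_{k,\nu}=\sum_\lambda n_\lambda d_\lambda$ with $n_\lambda\in\Z((q))$. By \eqref{WK} and \eqref{cher}, $K_{k,\nu}(gd_\lambda)=n_\lambda(q)_\lambda$. By Theorem \ref{pent}, $\Phi(g^*\chi_{k,\nu})=\sum_\lambda n_\lambda$.
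\end{proof}

Together with Theorem \ref{reduction}(i), this gives the formula
\begin{equation}\label{explicit}
\A^m_\mu(1,q)=\Phi(\chi_{m-1,\mu}),\qquad(\mu,\theta)<m.
\end{equation}

\subsection{}\label{theta}
Let $k\ge1$ and $\nu\in P_k^+$. Write
\[
\chi_{k,\nu}=q^{-s}\sum_{\xi\in P}c_\xi(q)\,q^{|\xi|^2/2k}e^\xi,\qquad s=\frac{|\nu+\rho|^2}{2(k+h)}-\frac{|\rho|^2}{2h}.
\]
The $c_\xi$ are the string functions of $L_k(\nu)$. Let $\eta$ be Dedekind's function. We use two classical facts \cite{KP}, \cite[Ch.~13]{Kac}. First, $c_\xi$ depends only on $\xi$ modulo $kQ$, and $\eta^rc_\xi$ is a modular function. Second, if $\vartheta$ is the theta series of a rational coset of a rank $r$ lattice with a positive definite rational quadratic form, then $\vartheta/\eta^r$ is a modular function.

\begin{prop}
For $\zeta\in P$ put $z=\rho+\zeta+\zeta^*$ and
\[
C(\zeta)=s+\frac{|\rho|^2}{4(h+1)}-\frac{|z|^2}{4(2k+1+h)}.
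\]
Then $q^{C(\zeta)}\Phi(e^\zeta\chi_{k,\nu})$ is a $\Z$-linear combination of a finite set of modular functions, and this set does not depend on $\zeta$.
\end{prop}

\begin{proof}
Consider the positive definite form
\[
B(\xi)=\frac{|\xi|^2}{2k}+\frac{|\xi+\xi^*|^2}{4(h+1)}.
\]
Put $z'=kz/(2k+1+h)$. Since $z^*=z$, completing the square gives
\[
\frac{|\xi|^2}{2k}+\frac{|z+\xi+\xi^*|^2}{4(h+1)}=B(\xi+z')+\frac{|z|^2}{4(2k+1+h)}.
\]
Both $c_\xi$ and $\varepsilon(\xi+\zeta)$ are periodic under $Q'=k(h+1)Q$. Hence
\begin{equation}\label{thetaform}
q^{C(\zeta)}\Phi(e^\zeta\chi_{k,\nu})=\sum_{\xi\in P/Q'}\varepsilon(\xi+\zeta)\;c_\xi(q)\sum_{\gamma\in\xi+z'+Q'}q^{B(\gamma)}.
\end{equation}
Each product of a string function and a theta series here is a modular function. The cosets $\xi+z'+Q'$ lie in the finite group $\frac1{2k+1+h}P/Q'$, so only finitely many such products occur.
\end{proof}

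\subsection{}
\emph{Proof of Theorem \ref{modular}.}
Part (i) follows from \eqref{explicit} and Proposition \ref{theta} with $k=m-1$, $\nu=\mu$ and $\zeta=0$.

For (ii), let $g_{k,\nu}$ be as in Theorem \ref{reduction}(ii). Define $g'_{k,\nu}\in\cR[P]^W$ by
\[
Y_{\beta^*}(e^{k\Lambda_0}g_{k,\nu})=e^{k\Lambda_0}g'_{k,\nu}.
\]
By Lemma \ref{Y}(iii) and (ii),
\[
q^{-(\lambda,\beta)}[d_\lambda:D(m,\mu)]_q=\sum_{k,\nu}K_{k,\nu}(g_{k,\nu}Y_\beta d_\lambda)=\sum_{k,\nu}K_{k,\nu}(g'_{k,\nu}d_\lambda).
\]
Lemma \ref{sum} now gives
\[
\A^m_\mu(q^{-\beta},q)=q^{(\mu,\beta)}\sum_{k,\nu}\Phi\bigl((g'_{k,\nu})^*\chi_{k,\nu}\bigr).
\]
This is an $\cR$-linear combination of series $\Phi(e^\zeta\chi_{k,\nu})$ with $k<m$. For $k=0$ these lie in the $\cR$-span of $1$ and $q^{1/2}$. For $k\ge1$ we apply Proposition \ref{theta} and note that $C(\zeta)$ takes finitely many values modulo $\Z$. There are finitely many pairs $(k,\nu)$ with $k<m$, so the proof is complete. \qed

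\section{Affine Grothendieck polynomials and the proof of Theorem \ref{reduction}}

It suffices to check each formula of the theorem on the basis elements $f=d_{m,\mu'}$. Throughout this section $(\Lambda,u)$ and $(\Lambda',u')$ denote the data of $D(m,\mu)$ and $D(m,\mu')$.

\subsection{}
We prove (i). By \eqref{dem} and Lemma \ref{functional}, $K_{m-1,\mu}(d_{m,\mu'})$ is a power of $q$ times
\[
K_{\mu+(m-1)\Lambda_0}\bigl(e^{\Lambda'}\,\cD_{u'^{-1}}e^{-\Lambda_0}\bigr).
\]
Now $\cD_0e^{-\Lambda_0}=0$, and $\cD_ie^{-\Lambda_0}=e^{-\Lambda_0}$ for $i\ne0$. So this vanishes unless $u'\in W$, which happens exactly when $(\mu',\theta)<m$. In that case $\Lambda'=\mu'+m\Lambda_0$, the power of $q$ is $1$, and we get $K_{\mu+(m-1)\Lambda_0}(e^{\mu'+(m-1)\Lambda_0})=\delta_{\mu,\mu'}$.

\subsection{}\label{groth}
The operators $\cT_i=\cD_i-1$ satisfy the braid relations, and $\cD_v=\sum_{y\le v}\cT_y$ for the Bruhat order \cite{Ku}.

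Kashiwara and Shimozono \cite[Proposition 4.5]{KS} show that the class of a Schubert variety in the equivariant $K$-group of the affine flag manifold is an $\cR$-linear combination of equivariant line bundles, with levels in $(-h,0]$. Apply Demazure operators to this class using \cite[Corollary 3.3]{KS}, and restrict to the base point. The result is the following statement. For each $w\in\hW$ there are finitely many $a_s\in\cR$ and $\Gamma_s,\Gamma'_s\in\hP$, where $\Gamma_s'$ has level in $[0,h)$ and $\Gamma_s$ has the opposite level, such that for all $v\in\hW$
\begin{equation}\label{KS}
\sum_sa_s\,e^{\Gamma'_s}\,\cD_v(e^{\Gamma_s})=\begin{cases}1&\text{if }w\le v,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}
For each $w\in\hW$ there are finitely many weights $\Omega_s\in\hP$ with levels in $[1,h]$, and elements $b_s\in\cR[\hP]$ of level opposite to that of $\Omega_s$, such that
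\[
\sum_se^{\Omega_s}\cD_v(b_s)=\delta_{v,w}\qquad\text{for all }v\in\hW.
\]
\end{lem}

\begin{proof}
M\"obius inversion of \eqref{KS} gives $\sum_sa_se^{\Gamma_s'}\cT_v(e^{\Gamma_s})=\delta_{v,w}$. Let $\iota$ be the ring involution $e^\Gamma\mapsto e^{-\Gamma}$. It sends $q$ to $q^{-1}$ and preserves $\cR$. One checks that $\cT_i=-e^{-\hr}\,\iota\,\cD_i\,\iota\,e^{\hr}$ as operators, and so $\cT_v=\sgn(v)\,e^{-\hr}\,\iota\,\cD_v\,\iota\,e^{\hr}$. Substitute this and apply $\iota$. The lemma follows with $\Omega_s=\hr-\Gamma_s'$ and $b_s=\sgn(w)\,\iota(a_s)\,e^{-\Gamma_s-\hr}$.
\end{proof}

\subsection{}\label{dual}
Take $w=u^{-1}$ in Lemma \ref{groth} and define
\[
F(f)=\sum_sK_{\Lambda-\Omega_s}(b_sf),\qquad f\in\cR[\hP].
\]
Each $\Lambda-\Omega_s$ has level in $[m-h,m-1]$, so $F$ is defined. The next statement is a form, for characters, of the orthogonality between thin and thick Demazure modules (compare \cite{Ka}). We give a direct proof.

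\begin{prop}
We have $F(\cD_{u'}e^{\Lambda'})=\delta_{\mu,\mu'}$.
\end{prop}

\begin{proof}
By Lemma \ref{functional}(i),
\begin{equation}\label{Fsum}
F(\cD_{u'}e^{\Lambda'})=\sum_{y\in\hW}\sgn(y)\,\ct\Bigl(e^{y(\Lambda'+\hr)-\Lambda-\hr}\sum_se^{\Omega_s}\,y\,\cD_{u'^{-1}}(b_s)\Bigr).
\end{equation}
Fix a reduced word $y=s_{i_1}\cdots s_{i_p}$ and put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. Then $\beta_j>0$, $y^{-1}\beta_j<0$ and $\sum_j\beta_j=\hr-y\hr$. As an operator, $s_i=e^{\alpha_i}(1-\cD_i)+\cD_i$. Induction on $p$ gives the subword expansion (compare \cite{Wi})
\[
y=\sum_{S\subset\{1,\dots,p\}}e^{\sum_{j\in S}\beta_j}\,H_S .
\]
Here $H_S$ is the ordered product whose $j$-th factor is $1-\cD_{i_j}$ if $j\in S$ and $\cD_{i_j}$ otherwise.

The operator $H_S\cD_{u'^{-1}}$ is a $\Z$-linear combination of the $\cD_v$. Let $n(y,S)$ be its coefficient of $\cD_{u^{-1}}$. By Lemma \ref{groth}, the pair $(y,S)$ contributes to \eqref{Fsum} the term
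\[
\sgn(y)\,n(y,S)\,\ct(e^{y\Lambda'-\Lambda-\gamma}),\qquad\gamma=\sum_{j\notin S}\beta_j .
\]

Suppose this term is nonzero. Then $y\Lambda'-\Lambda-\gamma\in\Z\delta$, and pairing with $\gamma$ gives
\[
(\gamma,\gamma)=(y\Lambda',\gamma)-(\Lambda,\gamma).
\]
We have $(y\Lambda',\gamma)\le0$ and $(\Lambda,\gamma)\ge0$. The form is positive semidefinite on the affine root lattice, with kernel $\Z\delta$. So $\gamma\in\Z\delta$ and $(\Lambda,\gamma)=0$. Since $(\Lambda,\delta)=m>0$, we get $\gamma=0$, that is, $S=\{1,\dots,p\}$. Moreover $y\Lambda'$ is then dominant, so $\Lambda'=\Lambda$ and $y\in\hW_\Lambda$.

For $S=\{1,\dots,p\}$ we have $\sgn(y)H_S=\cT_y$. Thus \eqref{Fsum} vanishes if $\Lambda'\ne\Lambda$. If $\Lambda'=\Lambda$, it is the coefficient of $\cD_{u^{-1}}$ in
\[
\sum_{y\in\hW_\Lambda}\cT_y\,\cD_{u'^{-1}}=\cD_{w_\Lambda}\cD_{u'^{-1}}=\cD_{u'^{-1}}.
\]
Here $w_\Lambda$ is the longest element of $\hW_\Lambda$, and the last equality holds because $u'$ is longest in $u'\hW_\Lambda$. Since the datum determines the weight, the proposition follows.
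\end{proof}

\subsection{}
We can now prove Theorem \ref{reduction}(ii). By \eqref{dem} and Proposition \ref{dual}, there is an integer $a$ such that
\[
[f:D(m,\mu)]_q=q^a\sum_sK_{\Lambda-\Omega_s}(b_se^{m\Lambda_0}f)
\]
for all $f\in\cR[P]^W$. Since $\cD_{w_0}f=f$, Lemma \ref{functional}(i) lets us replace $b_se^{m\Lambda_0}$ by $\cD_{w_0}(b_se^{m\Lambda_0})$. This element lies in $e^{k\Lambda_0}\cR[P]^W$, where $k\in[m-h,m-1]$ is the level of $\Lambda-\Omega_s$. Parts (iii) and (ii) of Lemma \ref{functional} bring the sum into the required form. \qed

\section{Proof of Theorem \ref{pent}}\label{secpent}

We construct an involution on a space of $\g[t]$-invariants and compute its trace twice. One computation uses a filtration by Weyl modules, and the other uses the twining character formula.

\subsection{}\label{setup}
Let $x_i^\pm$ be Chevalley generators of $\g$ and let $\omega$ be the Chevalley involution, $\omega(x_i^\pm)=-x_i^\mp$. Extend it to $\widehat\g$ by $\omega(a\otimes t^n)=\omega(a)\otimes t^n$. We write $E^\omega$ for the twist of a module $E$ by $\omega$. The involution also acts on $L=L_1(0)$, fixing the highest weight vector.

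Fix $k\ge1$ and $\mu\in P_k^+$. Put $E=L_k(\mu^*)$ and
\[
\cV=E\otimes E^\omega\otimes L,\qquad\sigma(v_1\otimes v_2\otimes v_3)=v_2\otimes v_1\otimes\omega v_3 .
\]
Then $\sigma a=\omega(a)\sigma$ for $a\in\widehat\g$. So $\sigma$ preserves the graded space $\cH=\cV^{\g[t]}$. Set
\[
b(q)=\sum_{j\ge0}\tr(\sigma|\cH[j])\,q^j,\qquad \chi_{k,\mu}=\sum_{\lambda\in P^+,\ p\ge0}n_{\lambda,p}\,q^pd_\lambda,\quad n_{\lambda,p}\in\Z .
\]

\begin{prop}
\begin{enumerate}
\item[(i)] $b(q)=\sum_{\lambda,p}n_{\lambda,p}\,q^{2p}$.
\item[(ii)] There is a sign $\varsigma$ such that $b(\varsigma q)$ is obtained from $\Phi(\chi_{k,\mu})$ by substituting $q$ for $q^{1/2}$.
\end{enumerate}
\end{prop}

The proposition implies Theorem \ref{pent}. Indeed, $b(q)$ is even by (i), so (ii) gives $\Phi(\chi_{k,\mu})=\sum n_{\lambda,p}q^p$. Let $\Phi'$ be the continuous $\Z[[q]]$-linear map on $\Z[P]^W[[q]]$ with $\Phi'(d_\lambda)=1$ for all $\lambda$. We have shown that $\Phi$ and $\Phi'$ agree on every $\chi_{k,\mu}$. Since $\chi_{k,\mu}\equiv\ch V(\mu)$ modulo $q$, these characters span a dense submodule. Hence $\Phi=\Phi'$ on $\Z[P]^W[[q]]$.

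\subsection{}\label{hom}
Let $X$ be a $\g[t]$-module graded in nonnegative degrees. We say that a $\g[t]$-map $X\to L$ has degree $j$ if it sends $X[p]$ to $L[j-p]$ for all $p$.

\begin{lem}
Let $\lambda,\lambda'\in P^+$ with $\lambda-\lambda'\in Q$. The space of $\g[t]$-maps $D(1,\lambda)\otimes D(1,\lambda')^\omega\to L$ of degree $j$ has dimension at most one. It is zero unless $j=|\lambda-\lambda'|^2/2$. If $\lambda=\lambda'$, every such map $\varphi$ satisfies $\omega\circ\varphi\circ\mathrm{flip}=\varphi$.
\end{lem}

\begin{proof}
Let $v$ and $v'$ be the highest weight generators of the two local Weyl modules. We have $\mathfrak n^+[t]v=0$ and $D(1,\lambda')^\omega=U(\mathfrak n^+[t])v'$. So the submodule generated by $v\otimes v'$ contains $v\otimes D(1,\lambda')^\omega$, and is therefore the whole tensor product. Thus $\varphi$ is determined by $\varphi(v\otimes v')$.

This vector has weight $\lambda-\lambda'$ and is killed by $\mathfrak h\otimes t\mathbb C[t]$. By the Frenkel--Kac construction \cite[Ch.~14]{Kac}, such vectors in $L$ form a line, in degree $|\lambda-\lambda'|^2/2$. If $\lambda=\lambda'$ it is the highest weight line, which $\omega$ fixes pointwise. Then $\varphi$ and $\omega\circ\varphi\circ\mathrm{flip}$ are $\g[t]$-maps which agree on the generator.
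\end{proof}

\subsection{}
\emph{Proof of Proposition \ref{setup}(i).}
Let $M$ be the graded dual of $E$. As a $\g[t]$-module it is $L_k(\mu)$ with $a\otimes t^n$ acting as $a\otimes t^{-n}$. Its character is $\chi_{k,\mu}$. The space $\cH[j]$ consists of the $\g[t]$-maps $M\otimes M^\omega\to L$ of degree $j$, and $\sigma\varphi=\omega\circ\varphi\circ\mathrm{flip}$.

By Kato and Loktev \cite{KL}, $M$ has a decreasing filtration by graded submodules, with zero intersection, whose quotients are grade shifts of global Weyl modules. Each of these is in turn filtered by local Weyl modules, as recalled in Section \ref{series}. Fix $j$. The graded pieces of $M$ are finite-dimensional, so we obtain a finite filtration
\[
M=M_0\supset M_1\supset\dots\supset M_N=0
\]
in which each quotient $G_a=M_a/M_{a+1}$ either is concentrated in degrees greater than $j$ or is some $\tau_{p_a}^*D(1,\lambda_a)$ with $p_a\le j$. Let $I$ be the set of indices of the second kind. All $\lambda_a$ lie in $\mu+Q$. Comparing characters, a pair $(\lambda,p)$ with $p\le j$ occurs exactly $n_{\lambda,p}$ times among the $(\lambda_a,p_a)$.

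Let $\cH_s\subset\cH[j]$ consist of the maps which vanish on $\sum_{a+a'\ge s}M_a\otimes M_{a'}^\omega$. These subspaces are $\sigma$-stable. Restriction gives $\sigma$-equivariant injections
\begin{equation}\label{inj}
\cH_{s+1}/\cH_s\hookrightarrow\bigoplus_{a+a'=s}\Hom_{\g[t]}(G_a\otimes G_{a'}^\omega,L)[j],
\end{equation}
where $\sigma$ exchanges the summands $(a,a')$ and $(a',a)$. Summands with an index outside $I$ vanish. By Lemma \ref{hom},
\begin{equation}\label{bound}
\dim\cH[j]\le\#\{(a,a')\in I^2:\ p_a+p_{a'}+|\lambda_a-\lambda_{a'}|^2/2=j\}.
\end{equation}

On the other hand, $\cV$ is completely reducible over $\widehat\g$, and $\cH$ is the multiplicity space of $L_{2k+1}(0)$. By \eqref{WK} and \eqref{cher},
\[
\sum_j\dim\cH[j]\,q^j=\langle\chi_{k,\mu}^*\,\chi_{k,\mu}\,\chi_{1,0}\rangle=\sum n_{\lambda,p}\,n_{\lambda',p'}\,q^{p+p'+|\lambda-\lambda'|^2/2}.
\]
So \eqref{bound} is an equality. Hence the maps \eqref{inj} are bijective, and each pair counted in \eqref{bound} gives a one-dimensional summand.

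Only summands with $a=a'$ contribute to the trace of $\sigma$, and on these $\sigma$ acts by $1$ by Lemma \ref{hom}. Therefore $\tr(\sigma|\cH[j])=\#\{a\in I:2p_a=j\}$, which is (i). \qed

\subsection{}
We prepare for the proof of (ii). Let $G$ be the simply connected group of $\g$. Lift $\pi$ to $\g$ and $G$ by $\pi(x_i^\pm)=x_{i^*}^\pm$, where $\alpha_{i^*}=\alpha_i^*$. Let $Z$ be the identity component of the fixed group of $\pi$ in the maximal torus. For $z\in Z$ we have $z^\xi=z^{\xi^*}$. A $\pi$-fixed weight is trivial on $Z$ only if it is zero.

The elements $x^\pm=\sum_i\sqrt{2(\rho,\omega_i)}\,x_i^\pm$ generate a principal $\mathfrak{sl}_2$, which $\pi$ fixes pointwise. Let $g_0\in G$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\Ad g_0$ acts on $\mathfrak h$ as $w_0$ and sends $x^\pm$ to $-x^\mp$. It therefore sends $x_i^\pm$ to $-x_{i^*}^\mp$. Thus
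\[
\omega=\pi\circ\Ad g_0,\qquad\pi(g_0)=g_0,
\]
and $g_0^2$ is central and acts on a vector of weight $\xi$ by $(-1)^{2(\xi,\rho)}$.

Extend $\pi$ to $\widehat\g$ by $\pi(a\otimes t^n)=\pi(a)\otimes t^n$. For $\nu\in P_n^+$ with $\nu=\nu^*$, it acts on $L_n(\nu)$, fixing the highest weight vector. For $z\in Z$ put
\begin{gather*}
\chi^\pi_{n,\nu}(z,q)=\sum_j\tr(\pi z|L_n(\nu)[j])\,q^j,\\
N_{n,\nu}(z,q)=\sum_{w\in W^\pi}\ \sum_{\zeta\in w(\nu+\rho)+(n+h)Q^\pi}\sgn^\pi(w)\,q^{\frac{|\zeta|^2-|\nu+\rho|^2}{2(n+h)}}z^{\zeta-\rho}.
\end{gather*}

Let $\varsigma=\pm1$ be the scalar by which $\pi$ acts on the root spaces of $\pm\theta$. Then $a\otimes t^n\mapsto\varsigma^n\pi(a)\otimes t^n$ permutes the Chevalley generators of $\widehat\g$. Its centralizer in $\hW$ is $W^\pi\ltimes Q^\pi$. The Coxeter generators of this group have linear parts which are reflections of the fixed space of $\pi$, so its sign character is $\sgn^\pi$. The twining character formula \cite{FSS,FRS} therefore reads
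\begin{equation}\label{twine}
\chi^\pi_{n,\nu}(z,\varsigma q)\,N_{0,0}(z,q)=N_{n,\nu}(z,q).
\end{equation}
When $\pi$ is trivial this is the Weyl--Kac formula.

\subsection{}
\emph{Proof of Proposition \ref{setup}(ii).}
Let $z\in Z$ and $g=g_0^{-1}z$. We compute the graded trace of $\sigma g$ on $\cV$ in two ways.

First, $\sigma g(v_1\otimes v_2\otimes v_3)=\omega(g)v_2\otimes gv_1\otimes\pi zv_3$, and $\omega(g)g=z^2g_0^{-2}$. The graded trace on $E\otimes E^\omega$ is thus the graded trace of $z^2g_0^{-2}$ on $E$, with $q$ replaced by $q^2$. Write $\chi_{k,\mu}=\sum_\xi m_\xi(q)e^\xi$, so that $E$ has character $\sum_\xi m_\xi(q)e^{-\xi}$. The graded trace on $\cV$ is then
\[
\Bigl(\sum_{\xi\in P}(-1)^{2(\xi,\rho)}m_\xi(q^2)\,z^{-\xi-\xi^*}\Bigr)\,\chi^\pi_{1,0}(z,q).
\]

Second, let $n=2k+1$ and write $\cV=\bigoplus_\nu\cH^\nu\otimes L_n(\nu)$, where $\cH^\nu$ is the space of $\widehat\g$-highest weight vectors of $\mathfrak h$-weight $\nu$. The operator $\sigma g_0^{-1}$ normalizes $\widehat\g$ by $\pi$, so it maps $\cH^\nu$ to $\cH^{\nu^*}$. The trace is therefore $\sum_{\nu=\nu^*}b_\nu(q)\chi^\pi_{n,\nu}(z,q)$, where $b_\nu$ is the graded trace of $\sigma g_0^{-1}$ on $\cH^\nu$. Since $\cH^0=\cH$ and $G$ acts trivially on it, $b_0=b$.

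Equate the two expressions, replace $q$ by $\varsigma q$, and multiply by $N_{0,0}$. By \eqref{twine},
\[
\Bigl(\sum_{\xi\in P}(-1)^{2(\xi,\rho)}m_\xi(q^2)\,z^{-\xi-\xi^*}\Bigr)N_{1,0}(z,q)=\sum_{\nu=\nu^*}b_\nu(\varsigma q)\,N_{n,\nu}(z,q).
\]
Now take constant terms in $z$. The weight $\nu+\rho$ is interior to the fundamental alcove of $W\ltimes(n+h)Q$, so the constant term of $N_{n,\nu}$ is $\delta_{\nu,0}$. On the left, the terms that survive are those with $\zeta=\rho+\xi+\xi^*$. We obtain
\[
b(\varsigma q)=\sum_{\xi\in P}\varepsilon(\xi)\,m_\xi(q^2)\,q^{\frac{|\rho+\xi+\xi^*|^2-|\rho|^2}{2(h+1)}},
\]
which is (ii). This completes the proof of Theorem \ref{pent}. \qed

\end{document}
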